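\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{\mathbb{R}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\Sp}{\mathbb{S}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\Int}{\operatorname{Int}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\Area}{\operatorname{Area}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\title{A short construction of Calabi-Yau domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of a theorem of Mart\'in and Meeks: from the
interior of any compact Riemannian three-manifold with nonempty boundary
one can delete a locally finite union of disjoint smooth circles, so that
what remains contains no complete, properly immersed surface of bounded
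mean curvature with compact boundary and an annular end. Our circles form
small copies of one explicit link. The proof uses a separation property of
the two-sphere, the maximum principle for a quadratic polynomial, and two
integrations by parts.

\vspace{.2cm}\noindent{\it 2020 Mathematics Subject Classification.}
Primary 53A10; Secondary 49Q05, 53C42.
\end{abstract}

\section{Introduction.}

The Calabi-Yau problem \cite{Ca,Ya} concerns complete minimal surfaces in
bounded regions of $\R^3$. Nadirashvili \cite{Na} showed that such
surfaces exist. Ferrer, Mart\'in and Meeks \cite{FMM} later realized every
open surface as a complete minimal surface properly immersed in a smooth
bounded domain. Nonsmooth domains can behave differently. Mart\'in, Meeks
and Nadirashvili \cite{MMN} deleted closed curves from an arbitrary
bounded domain of $\R^3$ so as to exclude all complete, properly immersed
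minimal surfaces having an annular end.

Following \cite{MM}, call a domain $\cD$ in a Riemannian three-manifold a
{\bf Calabi-Yau domain} for a surface $M$ if no proper immersion
$M\to\cD$ is both complete and of bounded mean curvature. The purpose of
this paper is to give a simpler proof of the main result of \cite{MM}.

\begin{theorem}[Mart\'in, Meeks]\label{main}
Let $W$ be the interior of a smooth compact Riemannian three-manifold
$\overline W$ with nonempty boundary. Then $W$ contains a properly
embedded one-manifold $\Delta$, all of whose components are smooth simple
closed curves, with the following property: $\cD=W-\Delta$ is a Calabi-Yau
domain for every surface that has an annular end and compact, possibly
empty, boundary. In particular, no complete noncompact surface with finite
topology, compact boundary and constant mean curvature is properly
immersed in $\cD$.
\end{theorem}

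In \cite{MM}, $\Delta$ is built from an infinite cell decomposition of the
Euclidean ball. The proof follows three types of curves along the annular
end through a case analysis, shows with nodoid barriers that the end
accumulates on the whole boundary sphere, and derives a contradiction from
this. The changes needed for a general $\overline W$ are then outlined.

We use a different $\Delta$, which makes the argument local and the same
for every $\overline W$. We cover $W$ by small balls and put a copy of one
fixed link in each. If a compact annulus passes through the middle of such
a ball and has its boundary outside the ball, then the link allows us to
cut it down to a piece whose boundary lies in two small sets. By the
maximum principle, this piece reaches a second ball a definite distance
away, where we cut again. On a compact annulus this cannot go on forever.
No cell decomposition, classification of curves, blow-up argument or
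perturbation of the surface is needed.

Several ideas come from earlier work. Deleting closed curves so that the
surfaces they bound have compact preimages is the method of
\cite{MMN,MM}, and rings around thin tubes already occur in \cite{MM}.
From \cite{MM} we also take the area comparison that organizes
Section~\ref{s:limit}, and the idea of contradicting compactness with a
nested sequence of domains, which is used there for disks.
Lemma~\ref{finite} is an elementary case of the area bounds of Harvey and
Lawson \cite{HL}. Lemma~\ref{infinite} is due to Frensel \cite{Fr} and to
Cheng, Cheung and Zhou \cite{CCZ}. Lemma~\ref{sphere} is a case of
Janiszewski's theorem (see \cite{Ne}), and the polynomial in
Lemma~\ref{barrier} comes from Hildebrandt's cone theorem \cite{Hi}. We
prove all of these lemmas below.

\section{Conventions and the construction of $\Delta$.}

We use the following conventions throughout.

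\begin{enumerate}
\item $\B(R)$ is the open ball of radius $R$ about the origin of $\R^3$,
and $Z=\{x\in\R^3\mid 2<|x|<4\}$.
\item $\overline W$ is connected and $\partial W=\overline W-W$. We extend
the metric of $\overline W$ smoothly to its double $N$. The closed
manifold $N$ has distance function $d$ and injectivity radius $\iota>0$.
\item If $f\colon A\to N$ is an immersed surface, then $\Delta_A$ is the
Laplacian of the induced metric and $\vec H$ is the mean curvature vector.
For a smooth function $Q$ on an open subset of $N$,
\begin{equation}\label{lap}
\Delta_A(Q\circ f)=\operatorname{tr}_{TA}\operatorname{Hess}Q
+2\langle\vec H,\nabla Q\rangle .
\end{equation}
\end{enumerate}

We first describe a link $\Gamma\subset Z$. It consists of parallels of a
sphere, together with small rings around the bands between consecutive
parallels.

Let $S=\partial\B(3)$, and choose open {\it caps} of diameter less than
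$\frac12$ centered at its two poles. The rest of $S$ is generated by
rotating a compact arc of the half-plane $\Pi=\{x_2=0,\ x_1>0\}$ about the
$x_3$-axis. Divide this arc into subarcs $\alpha_1,\dots,\alpha_m$, so
short that each $\alpha_k$ lies in the interior of a closed round disk
$D_k\subset\Pi\cap Z$ of diameter less than $\frac14$. Adjust the radii so
that no circle $\partial D_k$ contains an endpoint of any subarc.

Under rotation, these endpoints generate a finite union $\Gamma_0$ of
parallels. The components of $S-\Gamma_0$ are the two caps and $m$ open
{\it bands}. Each $D_k$ generates a solid torus $T_k\subset Z$ with
$\partial T_k\cap\Gamma_0=\emptyset$. Let $\Gamma_k\subset\partial T_k$ be
a finite union of rotated copies of $\partial D_k$, spaced so closely that
the components of $\partial T_k-\Gamma_k$ have diameter less than
$\frac12$. We use different rotation angles for different $k$, so that
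\[
\Gamma=\Gamma_0\cup\Gamma_1\cup\dots\cup\Gamma_m
\]
is a finite union of disjoint circles.

\begin{definition}
A {\bf tile} is one of the two caps, or a component of
$\partial T_k-\Gamma_k$ for some $k\in\{1,\dots,m\}$.
\end{definition}

This configuration, and every sufficiently small translate of it, has the
following properties.
\begin{enumerate}
\item[(a)] $S$ and the $T_k$ lie in $Z$, and $S$ encloses $\B(2)$.
\item[(b)] Every band lies in some $T_k$.
\item[(c)] Every tile has diameter less than $\frac12$.
\end{enumerate}

We now place copies of $\Gamma$ in $W$. For $c\in W$, identify $T_cN$
isometrically with $\R^3$ and set
\[
r(c)=\tfrac18\min\{\iota,d(c,\partial W)\},\qquad
\phi_c(x)=\exp_c(r(c)\,x).
\]
Then $\phi_c$ embeds $\overline{\B(4)}$ in $W$. Cover each nonempty
compact layer $\{x\in W\mid 2^{-n-1}\le d(x,\partial W)\le2^{-n}\}$,
$n\in\mathbb Z$, by finitely many sets $\phi_c(\B(1))$ with $c$ in that
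layer. List all the centers used as $c_1,c_2,\dots$, and put
\[
B_i'=\phi_{c_i}(\B(1)),\qquad B_i=\phi_{c_i}(\B(4)).
\]
The balls $B_i'$ cover $W$. Since $d(c_i,\partial W)\to0$, the diameters
of the $B_i$ tend to zero, and every compact subset of $W$ meets only
finitely many $B_i$.

Choose $v_1,v_2,\ldots\in\R^3$ in turn, so small that translation by $v_i$
preserves (a)--(c), and so that $\phi_{c_i}(\Gamma+v_i)$ misses the links
$\phi_{c_j}(\Gamma+v_j)$ with $j<i$. This is possible because, in the
chart $\phi_{c_i}$, the forbidden vectors are the differences $y-x$ with
$x\in\Gamma$ and $y$ on an earlier link. They form a smooth image of a
two-manifold, which has measure zero. Define
\[
\Delta=\bigcup_{i=1}^\infty\phi_{c_i}(\Gamma+v_i),\qquad \cD=W-\Delta.
\]
As a locally finite union of disjoint smooth circles, $\Delta$ is a
properly embedded one-manifold in $W$. The {\it tiles of $B_i$} are the
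sets $\phi_{c_i}(P+v_i)$, where $P$ is a tile.

\section{$L(A)$ is contained in $\partial W$.}\label{s:limit}

Suppose that Theorem~\ref{main} fails for this $\Delta$. Restricting to an
annular end gives a complete proper immersion
\[
f\colon A=\Sp^1\times[0,\infty)\to\cD,\qquad |\vec H|\le H_0,
\]
which we fix from now on. We are free to replace $A$ by a subend
$\Sp^1\times[t,\infty)$. The {\bf limit set}
\[
L(A)=\bigcap_{t\ge0}\overline{f(\Sp^1\times[t,\infty))}\subset\overline W
\]
is a nested intersection of compact connected sets, so it is compact and
connected. Since $f$ is proper, $L(A)\subset\partial W\cup\Delta$.

\begin{lemma}\label{finite}
If $L(A)$ meets $\Delta$, then $\Area(A)<\infty$.
\end{lemma}

\begin{proof}
Each component of $\Delta$ is open and closed in $\partial W\cup\Delta$,
so $L(A)$ lies in a single component $\beta$. The function
$d(\cdot,\beta)^2$ is smooth near $\beta$. Along $\beta$ its gradient
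vanishes and its Hessian has eigenvalues $2,2,0$, hence trace at least $2$
on every plane. The function $u=d(f,\beta)^2$ is positive and tends to $0$
at infinity. By \eqref{lap}, after passing to a subend, $u$ is smooth and
$\Delta_Au\ge1$.

Let $t\in(0,\min_{\partial A}u)$ be a regular value of $u$. The set
$\{u\ge t\}$ is compact, and the outward derivative of $u$ along $\{u=t\}$
is negative. The divergence theorem gives
\[
\Area\{u\ge t\}\le\int_{\{u\ge t\}}\Delta_Au\le\int_{\partial A}|\nabla u|.
\]
Now let $t\to0$ through regular values.
\end{proof}

\begin{lemma}\label{infinite}
$\Area(A)=\infty$.
\end{lemma}

\begin{proof}
For $p\in A$, let $u=d(f(p),f)^2$ and let $s$ be the intrinsic distance to
$p$, so that $\sqrt u\le s$. By \eqref{lap} and the compactness of $N$,
there are constants $R\in(0,\iota)$ and $C>0$, independent of $p$, such
that $\Delta_Au\ge4-Cs$ and $|\nabla u|\le2s$ on $\{s\le R\}$.

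Take $p$ at intrinsic distance greater than $R$ from $\partial A$. For
$0<r\le R$ put
\[
I(r)=\int_{\{s<r\}}(r-s)=\int_0^r\Area\{s<t\}\,dt .
\]
By completeness, the Lipschitz function $\max\{r-s,0\}$ has compact
support in $A-\partial A$. Integrating by parts, for almost every $r$ we
get
\[
(4-Cr)I\le\int_{\{s<r\}}(r-s)\,\Delta_Au
=\int_{\{s<r\}}\langle\nabla s,\nabla u\rangle
\le\int_{\{s<r\}}2s=2(rI'-I).
\]
Thus $e^{Cr/2}r^{-3}I(r)$ is nondecreasing. Its limit at $r=0$ is $\pi/3$,
so
\[
\Area\{s<R\}\ge I(R)/R\ge\tfrac{\pi}{3}R^2e^{-CR/2}.
\]
Since $A$ is complete and noncompact and $\partial A$ is compact, $A$
contains infinitely many disjoint intrinsic balls of this kind.
\end{proof}

Together, the last two lemmas give the following.

\begin{lemma}\label{proper}
$L(A)\subset\partial W$. Hence every compact subset of $W$ is disjoint
from the image of some subend of $A$.
\end{lemma}

\section{Separation and barrier properties of tiles.}

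From here on we view $A$ as a closed hemisphere of $\Sp^2$ with its center
removed. Closures and boundaries of subsets of $A$ are taken in $\Sp^2$.
We say that a compact set $F\subset\Sp^2$ {\it separates} a point $p$ from
a set $K$ if $F$ misses $\{p\}\cup K$ and meets every path from $p$ to
$K$.

\begin{lemma}\label{sphere}
If a union of finitely many disjoint compact subsets of $\Sp^2$ separates
$p$ from a nonempty connected set $K$, then so does one of these subsets.
\end{lemma}

\begin{proof}
By induction it suffices to consider two sets $F_1,F_2$. The open sets
$U_k=\Sp^2-F_k$ cover $\Sp^2$, and $H_1(\Sp^2)=0$. By the Mayer-Vietoris
sequence, the map $H_0(U_1\cap U_2)\to H_0(U_1)\oplus H_0(U_2)$ is
injective. Fix $q\in K$. The class $[p]-[q]$ is nonzero in
$H_0(U_1\cap U_2)$, hence in $H_0(U_k)$ for some $k$. Since $K$ lies in a
single component of $U_k$, the set $F_k$ separates $p$ from $K$.
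\end{proof}

\begin{definition}
A {\bf region} is an open set $\Omega\subset\Sp^2$, not necessarily
connected, with $\overline\Omega\subset A$. It {\bf crosses $B_i$ at $p$}
if $p\in\Omega$, $f(p)\in B_i'$ and $f(\partial\Omega)\cap B_i=\emptyset$.
A {\bf ring} is a region whose complement in $\Sp^2$ is the union of two
nonempty compact connected sets, which are allowed to meet.
\end{definition}

The next lemma explains the choice of $\Gamma$.

\begin{lemma}\label{cut}
Suppose that a region $\Omega$ crosses $B_i$ at $p$, and let
$K\subset\Sp^2-\Omega$ be nonempty and connected. Then $B_i$ has a tile
$P$ such that $\Omega\cap f^{-1}(P)$ is compact and separates $p$ from
$K$.
\end{lemma}

\begin{proof}
In this proof $S$, $T_k$, caps, bands and tiles refer to the copies in
$B_i$. For $X\subset B_i$ write $X^*=\Omega\cap f^{-1}(X)$. If $X$ is
compact, then $X^*=\overline\Omega\cap f^{-1}(X)$ is compact and
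$(\Int X)^*$ is open, so
\begin{equation}\label{frontier}
\partial(X^*)\subset(\partial X)^*.
\end{equation}
If $P$ is a tile or a band, then $\overline P-P\subset\Delta$. Since $f$
misses $\Delta$, the set $P^*=(\overline P)^*$ is compact.

Let $X$ be the closed ball bounded by $S$. By (a), $X^*$ contains $p$, and
it misses $K$. By \eqref{frontier}, $S^*$ separates $p$ from $K$. Now
$S^*$ is the disjoint union of the compact sets $P^*$, where $P$ runs over
the caps and bands. By Lemma~\ref{sphere}, one such $P^*$ separates $p$
from $K$. If $P$ is a cap, we are done.

Otherwise $P\subset T_k$ for some $k$, by (b). Every path from $p$ to $K$
meets $P^*\subset T_k^*$, and by (a) it starts outside $T_k^*$. By
\eqref{frontier}, $(\partial T_k)^*$ therefore separates $p$ from $K$.
This set is the disjoint union of the compact sets $(P')^*$, where $P'$
runs over the tiles into which $\partial T_k$ was cut. A second
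application of Lemma~\ref{sphere} finishes the proof.
\end{proof}

\begin{lemma}\label{barrier}
There is a $\delta>0$, depending only on $N$ and $H_0$, with the following
property. Let $P_1,P_2$ be tiles of a ball $B_i$ of diameter at most
$\delta$. If a region $\Omega$ satisfies $f(\Omega)\cap B_i'\ne\emptyset$
and $f(\partial\Omega)\subset P_1\cup P_2$, then $f(\Omega)$ contains a
point at distance greater than $\delta$ from $c_i$.
\end{lemma}

\begin{proof}
Let $\delta<\iota/2$, and work in normal coordinates $x$ on the ball
$E=\{|x|\le\delta\}$ centered at $c_i$. Given a point $a\in E$ and a
straight line $\ell$ that meets $E$ and has unit direction $e$, put
\[
Q(x)=\dist(x,\ell)^2-\tfrac12\langle x-a,e\rangle^2,
\]
where the distance and the inner product are Euclidean. The Euclidean
Hessian of $Q$ has eigenvalues $2,2,-1$, so its trace on every plane is at
least $1$. The Euclidean gradient of $Q$ has length at most $6\delta$ on
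$E$. On $E$, the metric of $N$ differs from the Euclidean one by
$O(\delta^2)$ and has bounded Christoffel symbols, uniformly in $i$. Hence
\eqref{lap} gives $\Delta_A(Q\circ f)\ge1-C\delta$ on $f^{-1}(E)$, with
$C=C(N,H_0)$. Fix $\delta$ so that $C\delta<1$.

Suppose that $f(\Omega)\subset E$, and so $f(\overline\Omega)\subset E$.
Choose $a\in f(\Omega)\cap B_i'$ and a line $\ell$ meeting both $P_1$ and
$P_2$. Put $r=r(c_i)$ and $b=\dist(a,\ell)$. Let $y\in P_1\cup P_2$ and
$h=\langle y-a,e\rangle$. We have $|a|<r$, while (a) and (c) give $|y|>2r$
and $\dist(y,\ell)\le r/2$. Therefore
\[
r^2<|y-a|^2\le\left(b+\tfrac r2\right)^2+h^2\le2b^2+\tfrac{r^2}{2}+h^2,
\]
and it follows that
\[
Q(y)\le\tfrac{r^2}{4}-\tfrac{h^2}{2}<b^2=Q(a).
\]
So the maximum of $Q\circ f$ on the compact set $\overline\Omega$ is
attained in $\Omega$. This contradicts $\Delta_A(Q\circ f)>0$.
\end{proof}

\section{Proof of Theorem~\ref{main}.}\label{s:proof}

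Let $\delta$ be given by Lemma~\ref{barrier}. Only finitely many $B_i$
have diameter greater than $\delta/3$, and each has compact closure in
$W$. By Lemma~\ref{proper}, after passing to a subend we may assume that
every $B_i$ meeting $f(A)$ has diameter at most $\delta/3$.

\begin{lemma}\label{step}
If a ring $\Omega$ crosses $B_i$, then some ring $\Omega'\subset\Omega$
with $f(\partial\Omega')\subset B_i$ crosses a ball $B_j$ with
$d(B_i,B_j)\ge\delta/3$.
\end{lemma}

\begin{proof}
Let $\Omega$ cross $B_i$ at $p$, and write $\Sp^2-\Omega=K_1\cup K_2$ as
in the definition of a ring. For $k=1,2$, Lemma~\ref{cut} gives a tile
$P_k$ of $B_i$ such that the compact set $F_k=\Omega\cap f^{-1}(P_k)$
separates $p$ from $K_k$. Let $K_k'$ be the closure of the component of
$\Sp^2-F_k$ that contains $K_k$. Then $K_k'$ is compact and connected,
$p\notin K_k'$, and $\partial K_k'\subset F_k$. Hence
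\[
\Omega'=\Sp^2-(K_1'\cup K_2')
\]
is a ring with $p\in\Omega'\subset\Omega$ and
$f(\partial\Omega')\subset P_1\cup P_2\subset B_i$.

By Lemma~\ref{barrier}, there is a point $p'\in\Omega'$ with
$d(f(p'),c_i)>\delta$. Choose $j$ with $f(p')\in B_j'$. Both $B_i$ and
$B_j$ have diameter at most $\delta/3$, so $d(B_i,B_j)\ge\delta/3$. In
particular $f(\partial\Omega')$ misses $B_j$, and $\Omega'$ crosses $B_j$
at $p'$.
\end{proof}

We can now finish the proof. Only finitely many $B_i$ meet
$f(\partial A)$. By Lemma~\ref{proper}, there is a point $p\in A$ whose
image lies in none of them. Choose $i_0$ with $f(p)\in B_{i_0}'$. By
Lemma~\ref{proper} again, the ring $\Omega_0=\Sp^1\times(0,t)$ crosses
$B_{i_0}$ at $p$ when $t$ is large. Repeated use of Lemma~\ref{step} gives
rings $\Omega_0\supset\Omega_1\supset\cdots$ and balls $B_{i_n}$ such that
\begin{equation}\label{jump}
f(\partial\Omega_{n+1})\subset B_{i_n},\qquad
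d(B_{i_n},B_{i_{n+1}})\ge\delta/3\qquad\text{for all }n\ge0.
\end{equation}

The nested nonempty compact sets $\overline{\Omega}_n$ have a common point
$q$. Let $\sigma\colon[0,1]\to A$ be a path from $\partial A$ to $q$, and
let $t_n$ be the first time at which $\sigma$ lies in
$\overline{\Omega}_n$. Since $\sigma(0)\notin\Omega_n$, we have
$\sigma(t_n)\in\partial\Omega_n$. The sequence $t_n$ is nondecreasing, so
the points $f(\sigma(t_n))$ converge. By \eqref{jump}, however,
$d\bigl(f(\sigma(t_n)),f(\sigma(t_{n+1}))\bigr)\ge\delta/3$ for all
$n\ge1$.

This contradiction proves the first assertion of Theorem~\ref{main}. The
second follows because every end of a surface with finite topology and
compact boundary is annular. \hfill$\Box$

\begin{remark}
Completeness was used only to obtain Lemma~\ref{proper}. The proof thus
also shows that every proper immersion $\Sp^1\times[0,\infty)\to W$ of
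bounded mean curvature, complete or not, meets $\Delta$.
\end{remark}

\begin{remark}
Mart\'in and Meeks conjecture in \cite{MM} that their domain in the ball
is a Calabi-Yau domain for every noncompact surface with compact boundary.
The argument above does not address that conjecture. It uses genus zero in
Lemma~\ref{sphere}, and it uses the fact that an annulus has only two
boundary components when it passes a line through the tiles in
Lemma~\ref{barrier}.
\end{remark}

\end{document}
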